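\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Interval decomposition via pure submodules]{Interval decomposition of persistence modules via pure submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crawley-Boevey's theorem that persistence modules decompose into interval modules if they are pointwise finite-dimensional, or merely satisfy the descending chain condition on images and kernels. The indexing set may be any totally ordered set.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field and $R$ any totally ordered set. By a \emph{persistence module} $V$ we mean a family of $k$-vector spaces $V_t$ ($t\in R$) with linear maps $\rho_{ts}:V_s\to V_t$ ($s\le t$) such that $\rho_{tt}=1$ and $\rho_{rt}\rho_{ts}=\rho_{rs}$. Submodules, sums and intersections are taken pointwise. An \emph{interval} is a non-empty convex subset $I$ of $R$. The \emph{interval module} $k_I$ has the space $k$ at the points of $I$, zero elsewhere, and identity maps between the points of $I$. The existence of barcodes in persistent homology rests on the following theorem.

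\begin{thm}
\label{t:ptwise}
If $\dim V_t<\infty$ for all $t\in R$, then $V$ is a direct sum of interval modules.
\end{thm}

Crawley-Boevey \cite{CB} proved this when $R$ has a countable subset which is dense in the order topology. His proof uses filtrations indexed by the cuts of $R$, an exactness theorem for inverse limits, and covering properties of systems of subquotients. For arbitrary $R$, a proof is sketched by Gabriel and Roiter \cite[\S 3.6]{GR}, and complete proofs are given by Botnan and Crawley-Boevey \cite{BCB} and by Gan and Upegui Keagy \cite{GU}. The argument in \cite{BCB} first establishes a decomposition into indecomposables, and then identifies them using injective modules and duality. The one in \cite{GU} splits off interval summands using inverse limits, a basis compatible with two flags, and duality. Both rely on finite-dimensionality.

The result in \cite{CB} needs less than this. For fixed $t$, the subspaces $\Ima\rho_{ts}$ ($s\le t$) of $V_t$ increase with $s$, and the subspaces $\Ker\rho_{rt}$ ($r\ge t$) increase with $r$. The \emph{descending chain condition on images and kernels} requires, for each $t$, that neither chain contain an infinite strictly descending sequence. Equivalently, every non-empty subset of either chain has a least member. This is automatic in finite dimensions, so Theorem~\ref{t:ptwise} is a special case of the next one.

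\begin{thm}
\label{t:dcc}
If $V$ satisfies the descending chain condition on images and kernels, then $V$ is a direct sum of interval modules.
\end{thm}

This is \cite[Theorem 1.2]{CB} without the countability hypothesis on $R$. (In \cite[Theorem 3.2]{CCS} that hypothesis is weakened but not removed, and the condition on kernels is also relaxed.)

We prove Theorem~\ref{t:dcc} from two short lemmas, using only the definitions and Zorn's lemma. The point is that a proper pure submodule can always be enlarged by one interval module: among the vectors it misses at some index, take one which is born as early as possible and, subject to that, dies as early as possible. No complement has to be constructed, so there is no need for duality, compatible bases or a theory of indecomposables. Unlike \cite{CB}, we do not obtain a formula for the multiplicities along the way.

Taking a maximal pure direct sum is the idea behind Kulikov's basic subgroups of abelian groups, see \cite[\S 32]{F}. Pure submodules of graded $k[x]$-modules were studied by Webb \cite{W}, and for persistence modules of finite type a `semi-surjective' submodule is enlarged one interval at a time in \cite[\S 2.1]{PRSZ}. Our choice of an image followed by a kernel mirrors the order in which the two filtrations are combined in \cite{CB}. Lemma~\ref{l:thread} is a statement of Mittag-Leffler type. Its finite-dimensional case is standard, see \cite[Chap.\ III, \S 7.4]{B} or \cite[Lemma 6.1]{GU}, and the first step of its proof appears in \cite[\S 2]{CB}.

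\section{Threads}
From now on $V$ satisfies the hypothesis of Theorem~\ref{t:dcc}. A subset $J\subseteq R$ is an \emph{upper set} if $s\in J$ and $s\le r$ imply $r\in J$. A \emph{thread} on $J$ is a family of vectors $x_s\in V_s$ ($s\in J$) with $\rho_{rs}(x_s)=x_r$ whenever $s\le r$.

\begin{lem}
\label{l:thread}
Let $J$ be an upper set and $t\in J$. If $v\in\Ima\rho_{ts}$ for all $s\in J$ with $s\le t$, then there is a thread on $J$ with $x_t=v$.
\end{lem}

\begin{proof}
For $s\in J$, let $M_s$ be the least of the images $\Ima\rho_{sq}$ with $q\in J$ and $q\le s$. Thus $v\in M_t$. Given $s\le r$ in $J$, any sufficiently small $q\in J$ gives both $M_s$ and $M_r$, so $\rho_{rs}(M_s)=M_r$.

Consider the threads on upper sets $S$, with $t\in S\subseteq J$, such that $x_t=v$ and $x_r\in M_r$ for all $r\in S$. One example is $(\rho_{rt}(v))_{r\ge t}$. By Zorn's lemma there is one which cannot be extended. We show that its domain $S$ is $J$.

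Suppose that $s\in J\setminus S$, so that $s<r$ for all $r\in S$. For each $r\in S$ pick $y_r\in M_s$ with $\rho_{rs}(y_r)=x_r$, and choose $p\in S$ with $\Ker\rho_{ps}$ least. Then $\rho_{rs}(y_p)=x_r$ for all $r\in S$. This is clear if $r\ge p$. If $r<p$, then $\rho_{ps}$ sends both $y_p$ and $y_r$ to $x_p$, so
\[
y_p-y_r\in\Ker\rho_{ps}\subseteq\Ker\rho_{rs}.
\]
Hence $(\rho_{rs}(y_p))_{r\ge s}$ extends our thread, a contradiction.
\end{proof}

\section{Pure submodules}
We call a submodule $U$ of $V$ \emph{pure} if
\[
U_r\cap\Ima\rho_{rs}=\rho_{rs}(U_s)\qquad\text{for all } s\le r.
\]
Here and below, images and kernels are those of $V$.

\begin{lem}
\label{l:enlarge}
If $U\neq V$ is a pure submodule, then there is a submodule $X$, isomorphic to an interval module, such that $U\cap X=0$ and $U\oplus X$ is pure.
\end{lem}

\begin{proof}
Fix $t$ with $U_t\neq V_t$. Then
\[
J=\{s\le t:\Ima\rho_{ts}\not\subseteq U_t\}\cup\{s:s>t\}
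\]
is an upper set containing $t$. Let $M=\Ima\rho_{tq}$ be the least image not contained in $U_t$. Among $V_t$ and the kernels $\Ker\rho_{rt}$, let $K$ be the least which meets $M\setminus U_t$. Choose
\[
v\in (K\cap M)\setminus U_t.
\]
By the choice of $M$, Lemma~\ref{l:thread} gives a thread on $J$ with $x_t=v$. Define a submodule $X$ by $X_s=kx_s$ for $s\in J$, and $X_s=0$ otherwise. The set $I=\{s\in J:x_s\neq0\}$ is convex and contains $t$, and $X\cong k_I$.

To see that $U\cap X=0$, suppose that $r\in J$ and $x_r\in U_r$. Then $r>t$, since $v\notin U_t$. As $v\in\Ima\rho_{tq}$, we have $x_r\in\Ima\rho_{rq}$, so by purity $x_r=\rho_{rq}(u)$ for some $u\in U_q$. Now $v-\rho_{tq}(u)$ lies in $M\setminus U_t$ and in $\Ker\rho_{rt}$. Therefore $K\subseteq\Ker\rho_{rt}$, and $x_r=\rho_{rt}(v)=0$.

To see that $U\oplus X$ is pure, suppose that $s\le r$ and
\[
\rho_{rs}(w)=u+x,\qquad w\in V_s,\quad u\in U_r,\quad x\in X_r.
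\]
It suffices to show that $x\in\rho_{rs}(X_s)$, for then $u\in U_r\cap\Ima\rho_{rs}=\rho_{rs}(U_s)$. If $s\in J$, this holds because $\rho_{rs}(X_s)=X_r$. If $s\notin J$, then $s<t$ and $\rho_{ts}(w)\in U_t$. Putting $p=\max(r,t)$, we get
\[
\rho_{pr}(x)=\rho_{pt}(\rho_{ts}(w))-\rho_{pr}(u)\in U_p\cap X_p=0.
\]
But $\rho_{pr}$ is injective on $X_r$, since either $p=r$, or $p=t$ and $x_t\neq0$. Thus $x=0$.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:dcc}]
Consider the sets of submodules of $V$, each isomorphic to an interval module, whose sum is direct and pure. The empty set is one. So is the union of any chain of such sets, because a linear relation, or an element of the sum, involves only finitely many of the submodules. By Zorn's lemma there is a maximal such set, and by Lemma~\ref{l:enlarge} its sum is $V$.
\end{proof}

The same argument gives a little more.

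\begin{cor}
Every pure submodule $U$ of $V$ is a direct summand.
\end{cor}

\begin{proof}
The images and kernels of $U$ are the subspaces $U_t\cap\Ima\rho_{ts}$ and $U_t\cap\Ker\rho_{rt}$, so $U$ inherits the chain condition and is a direct sum of interval modules. In the proof above, choose the maximal set to contain these summands. Its remaining members sum to a complement of $U$.
\end{proof}

\end{document}
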